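\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\la}{\lambda}
\newcommand{\up}{{\wedge}}
\newcommand{\down}{{\vee}}
\newcommand{\sR}{\mathscr R}
\newcommand{\cA}{\mathcal A}
\newcommand{\bD}{\mathbb D}
\newcommand{\bL}{\mathbb L}
\newcommand{\one}{{\sf 1}}
\newcommand{\hgt}{{\sf ht}}
\newcommand{\rt}{{\sf rt}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Saddles and quiver presentations for Khovanov arc algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

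\begin{abstract}
We give a short proof of the theorem of Bowman, De Visscher, Dell'Arciprete, Hazi, Muth and Stroppel that presents the Khovanov arc algebras $H^m_n$ by their ${\rm Ext}$-quivers and relations, for all $m\leq n$ and in every characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Khovanov defined the arc algebra $H^n_n$ in order to extend his link homology to tangles \cite{Kho02}. The algebras $H^m_n$ and their quasi-hereditary covers $K^m_n$ were developed in \cite{CK14,Str09,BS11}, and they connect this construction with parabolic category $\mathcal O$ and with cyclotomic Hecke algebras. Presentations of the covers by quivers and relations are given in \cite{BW,BDHS}; for type $D$ see \cite{Mil26,Gri26}.

Bowman, De Visscher, Dell'Arciprete, Hazi, Muth and Stroppel \cite{BDD} carried the presentation of \cite{BDHS} over to $H^m_n$. There a cubic relation appears, and the quiver depends on the characteristic. Our purpose is to give a short proof of their theorem. We take $1\leq m\leq n$ throughout, and write $\cA_{m,n}$ for their algebra defined by Dyck path generators and relations (Definition~\ref{def:A}).

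\begin{thmA}
Over any commutative ring $\Bbbk$, the graded algebras $H^m_n$ and $\cA_{m,n}$ are isomorphic.

Suppose that $\Bbbk$ is a field of characteristic $p\geq0$. The ${\rm Ext}$-quiver of $H^m_n$ has one vertex for each partition $\la$ with $(m,m-1,\dots,1)\subseteq\la\subseteq(m^n)$, and one arrow in each direction between vertices that differ by a Dyck path. Its only other arrows are loops:
\begin{itemize}
\item if $m<n$, there are none;
\item if $m=n$ and $p\neq2$, there is one at each $\la=(m^a,(m-a)^{m-a})$ with $1\leq a\leq m$;
\item if $m=n$ and $p=2$, there is one at every vertex.
\end{itemize}
The relations \eqref{selfdual}--\eqref{loop} present $H^m_n$ as a quotient of the path algebra of this quiver, once the absent loops are eliminated by \eqref{eliminate}.
\end{thmA}

For example, the quiver of $H^3_3$ is the doubled complete bipartite graph on $2+3$ vertices. It has loops at the three vertices of valency two if $p\neq2$, and at all five vertices if $p=2$.

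As in \cite{BDD}, Theorem A combines with the faithfulness theorem of \cite{BDD2} to give an analogue of the Kleshchev--Martin conjecture.

\begin{thmB}
Over a field, the following are equivalent: the ${\rm Ext}$-quiver of $H^m_n$ has no loops; $m\neq n$; the cover $K^m_n$ of $H^m_n$ is $i$-faithful for some $i\geq0$.
\end{thmB}

The proof of Theorem A in \cite{BDD} starts from the presentation and cellular basis of $K^m_n$. It develops Dyck tableaux and a regularisation map, derives a series of further relations, and then multiplies each element of a proposed basis by each generator, case by case. We need only the diagrammatic construction of $H^m_n$. For $m=n$, a change of signs turns the Dyck relations into four statements about walks in the graph of crossingless matchings. We then use a single property of the Temperley--Lieb operator that inserts the cup $(i,i+1)$: it takes each edge of this graph to an edge or collapses it (Lemma~\ref{lem:e}). This property shows that every walk reduces to one shortest walk, and also that the elements playing the part of dots are central. A basis can be read off from these two facts. The case $m<n$ follows by taking a quotient.

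The closest earlier argument is that of Manion \cite{Man17}, who presented $H^n_n$ by saddles and dots. His proof rests on a lemma about shortest paths between noncrossing partitions, proved by P\'alv\"olgyi and independently by Potechin. Our Proposition~\ref{prop:walks} is a version of that lemma for arbitrary walks, and we claim no novelty for the idea of inducting on a smallest cup. Manion takes all the dots as generators. In $\cA_{n,n}$ only one dot is given, and the others must be constructed and shown to be central. The graph of matchings and the dots already appear in \cite{Kho04}, and shortest walks are built one cup at a time in \cite{AS19}. The triangle identity \eqref{eliminate}, which accounts for the role of $p=2$, is taken from \cite{BDD}.

Section~\ref{sec:comb} sets up the combinatorics and proves the result on walks. Section~\ref{sec:arc} recalls the arc algebras. In Section~\ref{sec:dyck} we define $\cA_{m,n}$ and remove the signs from its relations. Section~\ref{sec:iso} proves the isomorphism, and Section~\ref{sec:ext} finds the ${\rm Ext}$-quiver and deduces Theorem B.

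\section{Cup diagrams, Dyck paths and saddles}\label{sec:comb}

\subsection{Weights and Dyck paths}
A {\sf weight} is a labelling of the vertices $1,\dots,m+n$ by $m$ symbols $\up$ and $n$ symbols $\down$. We identify it with the partition $\la\subseteq(m^n)$ whose $r$th part is the number of $\up$'s to the right of the $r$th $\down$. Reading $\down$ as an opening bracket and $\up$ as a closing bracket, join matching brackets by {\sf cups} and attach {\sf rays} to the other vertices. This gives the cup diagram $\underline\la$, whose mirror image is $\overline\la$. The weight is {\sf regular} if every $\up$ lies on a cup, or equivalently if $(m,m-1,\dots,1)\subseteq\la$. Let $\sR_{m,n}$ be the set of regular weights.

A Dyck path is determined by the interval of columns that it occupies in the Russian Young diagram. We record it as the pair of vertices $P=(i,j)$, $i<j$, bounding that interval. In this notation the definitions of \cite[Section 3]{BDD} read as follows.
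\begin{itemize}
\item $P$ is {\sf removable} from $\mu$ if it is a cup of $\mu$. Swapping the labels at $i$ and $j$ then gives $\la=\mu-P$. We also say that $P$ is {\sf addable} to $\la$, and write $\mu=\la+P$.
\item The {\sf breadth} of $P$ is $b(P)=(j-i+1)/2$. Its {\sf height} $\hgt(P)$ is the number of $\down$'s minus the number of $\up$'s to the left of $i$ in $\mu$.
\item $P\prec Q$ means that $P$ lies strictly inside $Q$. Two paths are {\sf adjacent} if one ends at the vertex where the other begins. Two cups {\sf commute} if each is still a cup after the other is removed.
\end{itemize}
The {\sf parent} of a cup is the smallest cup enclosing it, if there is one. If $\mu$ is regular, then $\mu-P$ is regular exactly when $\hgt(P)>0$.

\subsection{Saddles}
For the rest of this section let $m=n$. Regular weights are then the crossingless matchings of $2n$ vertices, and the height of a cup is the number of cups enclosing it. Two cups are {\sf siblings} if they have the same parent or both have height zero. They are {\sf neighbours} if they are siblings or one is the parent of the other.

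Write $\la\sim\mu$ if $\la$ and $\mu$ differ in exactly two cups, and call this a {\sf saddle}. Let $\Gamma_n$ be the graph on $\sR_{n,n}$ whose edges are the saddles. If $P=(j,k)$ has parent $(i,l)$ in $\mu$, then $\mu-P$ is obtained by the replacement
\begin{equation}\label{saddle}
(i,l),\ (j,k)\quad\longmapsto\quad(i,j),\ (k,l).
\end{equation}
The new cups are siblings, and every pair of siblings arises in this way. Four points have just two crossingless matchings, so every saddle has the form \eqref{saddle} in one direction or the other. Thus the edges of $\Gamma_n$ join the regular weights that differ by a Dyck path, and the edges at $\la$ correspond to the pairs of neighbouring cups of $\la$.

Let $c(\la,\mu)$ be the number of circles in $\underline\la\overline\mu$. A saddle $\mu\sim\nu$ merges two of these circles if the cups it changes lie on different circles, and otherwise splits one circle in two.

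\begin{lem}\label{lem:squares}
If $\la\sim\kappa\sim\nu$ and $\la\neq\nu$, then $c(\la,\nu)=n-2$. Every $4$-cycle in $\Gamma_n$ has one of the forms
\begin{enumerate}
\item[(a)] $\mu,\ \mu-P,\ \mu-P-Q,\ \mu-Q$, where $P$ and $Q$ are commuting cups of $\mu$;
\item[(b)] $\mu,\ \mu-P,\ \mu-P-Q,\ \mu-R$, where $P=(j,k)$ has parent $R=(i,l)$ in $\mu$, and $Q$ is $(i,j)$ or $(k,l)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $F$ and $G$ be the sets of four vertices involved in $\la\sim\kappa$ and $\kappa\sim\nu$. Each is a union of two cups of $\kappa$, and $F\neq G$. If they are disjoint, then $F$ and $G$ each form a circle of $\underline\la\overline\nu$. If they share a cup, then $\la$ and $\nu$ have no common cup on the six vertices of $F\cup G$, so these form one circle. All other circles have two vertices. Hence $c(\la,\nu)=n-2$, and $\underline\la\overline\nu$ determines $\{F,G\}$ in the first case and $F\cup G$ in the second.

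Now take a $4$-cycle with opposite corners $\la$ and $\nu$. In the first case it performs the saddles on $F$ and $G$ in both orders. It has the form (a), with $\mu$ the corner that has nested cups on both $F$ and $G$. In the second case the four corners agree outside six vertices, which we renumber $1,\dots,6$. The crossingless matchings of these are
\[
\begin{gathered}
\alpha_1=\{16,25,34\},\qquad \alpha_2=\{14,23,56\},\qquad \alpha_3=\{12,36,45\},\\
\beta_1=\{16,23,45\},\qquad \beta_2=\{12,34,56\},
\end{gathered}
\]
and the saddles among them join each $\alpha_r$ to each $\beta_s$. The cycle avoiding $\alpha_1$ has the form (a), with $\mu=\beta_1$, $P=23$, $Q=45$. The other two have the form (b), with $\mu=\alpha_1$, $P=34$, $R=25$.
\end{proof}

\subsection{Walks}
For $1\leq i<2n$, put $e_i\la=\la$ if $(i,i+1)$ is a cup of $\la$. Otherwise $\la$ has cups $\{i,u\}$ and $\{i+1,v\}$, and we obtain $e_i\la$ by replacing them with $\{i,i+1\}$ and $\{u,v\}$. In this case $e_i\la\sim\la$.

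\begin{lem}\label{lem:e}
Let $\la\sim\mu$. If $(i,i+1)$ is a cup of $\la$ but not of $\mu$, then $\la=e_i\mu$. If it is a cup of neither, then $\la,\mu,e_i\mu,e_i\la$ is a $4$-cycle.
\end{lem}

\begin{proof}
In the first case the saddle must change the cups of $\mu$ at $i$ and $i+1$, so $\la=e_i\mu$. In the second case, let $F$ be the four vertices involved in the saddle. Two consecutive vertices of $F$ are joined in one of its two matchings, so $F$ contains at most one of $i$ and $i+1$. If it contains neither, then $e_i\la$ and $e_i\mu$ differ by the same saddle. If it contains one, then the other has the same partner $w$ in $\la$ and $\mu$. So $e_i\la$ and $e_i\mu$ again differ in two cups, with $w$ taking the place of $i$ or $i+1$ in $F$.
\end{proof}

A {\sf flip} of a walk in $\Gamma_n$ replaces a subwalk $\la,\kappa,\nu$ with $\la\neq\nu$ by another subwalk $\la,\kappa',\nu$. A {\sf cancellation} replaces a subwalk $\la,\kappa,\la$ by $\la$.

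\begin{prop}\label{prop:walks}
For all $\la,\mu\in\sR_{n,n}$ there is a walk $w_{\la\mu}$ from $\la$ to $\mu$, of length $n-c(\la,\mu)$, to which every walk from $\la$ to $\mu$ can be reduced by flips and cancellations.
\end{prop}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Choose a cup of $\la$ of the form $(i,i+1)$. The matchings containing it span a subgraph $\Gamma'\cong\Gamma_{n-1}$. Deleting the cup lowers both $n$ and $c$ by one, so induction provides a walk in $\Gamma'$ from $\la$ to $e_i\mu$ of length $n-c(\la,e_i\mu)$. Let $w_{\la\mu}$ be this walk, followed by the step to $\mu$ if $\mu\notin\Gamma'$. In that case $c(\la,e_i\mu)=c(\la,\mu)+1$, because $i$ and $i+1$ lie on one circle of $\underline\la\overline\mu$. So the length is as stated.

Take any walk from $\la$ to $\mu$. Suppose that its first term $\nu$ outside $\Gamma'$ is followed by another term $\nu'$. By Lemma~\ref{lem:e}, the term before $\nu$ is $e_i\nu$. If $\nu'\in\Gamma'$, then $\nu'=e_i\nu$ as well, and we cancel. Otherwise we flip $e_i\nu,\nu,\nu'$ to $e_i\nu,e_i\nu',\nu'$. Each move lowers the number of terms outside $\Gamma'$. We end with a walk in $\Gamma'$ from $\la$ to $e_i\mu$, followed by the step to $\mu$ if $\mu\notin\Gamma'$. By induction this reduces to $w_{\la\mu}$.
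\end{proof}

\section{The Khovanov arc algebras}\label{sec:arc}

\subsection{The square case}
We recall the construction from \cite{Kho02} and \cite[Section 3]{BS11}. The algebra $H^n_n$ has a basis of diagrams $\underline\la\overline\mu$, for $\la,\mu\in\sR_{n,n}$, in which each circle is oriented. The orientation labels each vertex by $\up$ or $\down$, and the rightmost vertex of a circle is labelled $\down$ exactly when the circle is clockwise. We mark anticlockwise circles by $1$ and clockwise circles by $x$, viewed as elements of $\Bbbk[x]/(x^2)$.

The product of diagrams of shapes $\underline\la\overline\mu$ and $\underline\kappa\overline\nu$ is zero unless $\mu=\kappa$. In that case we perform a surgery on each cap of $\overline\mu$ and the corresponding cup of $\underline\mu$. A merge multiplies the marks, and a split applies $1\mapsto1\otimes x+x\otimes1$, $x\mapsto x\otimes x$.

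Let $S_{\la\mu}$ be the diagram $\underline\la\overline\mu$ with every circle marked $1$. It has degree $n-c(\la,\mu)$, and $\one_\la=S_{\la\la}$ is an idempotent. The {\sf dot} $X_i$, of degree $2$, is the sum over $\la$ of the diagrams obtained from $\one_\la$ by marking the circle through $i$ with $x$. We need three consequences of the surgery rules.
\begin{enumerate}
\item[(H1)] Multiplication by $X_i$ on either side multiplies the mark of the circle through $i$ by $x$. So $X_i$ is central and $X_i^2=0$. If $T$ contains one vertex from each circle of $\underline\la\overline\mu$, then the elements $\prod_{i\in U}X_i\cdot S_{\la\mu}$, for $U\subseteq T$, form a basis of $\one_\la H^n_n\one_\mu$.
\item[(H2)] If $\mu\sim\nu$ and $c(\la,\nu)<c(\la,\mu)$, then $S_{\la\mu}S_{\mu\nu}=S_{\la\nu}$.
\item[(H3)] If $\la\sim\mu$, then $S_{\la\mu}S_{\mu\la}=(X_i+X_j)\one_\la$, where $i$ and $j$ lie one on each of the two cups of $\la$ that change.
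\end{enumerate}
Indeed, (H1) involves only merges. For $\mu\sim\nu$, each circle of $S_{\mu\nu}$ is absorbed without effect at its first surgery, and only the circle with four vertices undergoes a second. So right multiplication by $S_{\mu\nu}$ is the single merge or split that turns $\underline\la\overline\mu$ into $\underline\la\overline\nu$. This gives (H2) and (H3).

\subsection{The rectangular case}\label{sec:rect}
Let $m<n$. Append {\sf new} vertices $m+n+1,\dots,2n$, labelled $\up$, to each weight. This identifies $\sR_{m,n}$ with the set of weights in $\sR_{n,n}$ whose new vertices are all labelled $\up$. The rays become nested cups ending at the new vertices; we call these {\sf closed rays}.

Let $I\subset H^n_n$ be spanned by the diagrams in which some new vertex is labelled $\down$. It is an ideal, since the labels in a product arise from those of either factor by moving $\down$'s to the right \cite[Section 3]{BS11}. We have
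\begin{equation}\label{quotient}
H^m_n=H^n_n/I.
\end{equation}
This is the construction of \cite[Sections 4 and 6]{BS11}. There $H^m_n=eK^m_ne$, with $e=\sum_{\la\in\sR_{m,n}}\one_\la$. To multiply in $K^m_n$, one adds $m$ vertices $\down$ on the left and $n$ vertices $\up$ on the right, multiplies the closed diagrams, and discards the terms in which an added label has changed. For regular weights, the outermost $m$ pairs of added vertices form anticlockwise circles that have no effect on the product. Omitting them gives \eqref{quotient}.

\section{The Dyck algebra}\label{sec:dyck}

\subsection{Generators and relations}
Let $Q_{m,n}$ be the quiver with vertex set $\sR_{m,n}$ and with arrows $\bD^\la_\mu\colon\la\to\mu$ and $\bD^\mu_\la\colon\mu\to\la$, of degree $1$, whenever $\la=\mu-P$. If $m=n$, it also has a loop $\bL_\la$ of degree $2$ at each vertex. If $m<n$, we put $\bL_\la=0$. Paths are composed from left to right, and $\one_\la$ is the trivial path at $\la$. For a cup $P$ of $\la$, set
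\[
\bL_\la(P)=
\begin{cases}
(-1)^{b(P)}\,\bD^\la_{\la-P}\bD^{\la-P}_\la&\text{if }\hgt(P)>0,\\
\bL_\la&\text{if $m=n$ and $P$ ends at $2n$},\\
-\bL_\la-(-1)^{b(\rt(P))}\,\bD^\la_{\la+\rt(P)}\bD^{\la+\rt(P)}_\la&\text{otherwise}.
\end{cases}
\]
Here $\rt(P)$ is the broadest addable path of height $1$ to the right of $P$. It runs from the right end of $P$ to the left end of the cup, or closed ray, that ends at $2n$.

\begin{defn}[{\cite[Section 6]{BDD}}]\label{def:A}
The algebra $\cA_{m,n}$ is the quotient of $\Bbbk Q_{m,n}$ by the relations below and their duals, obtained by reversing all paths. A relation is imposed whenever its left side is a path in $Q_{m,n}$. The idempotent relations of \cite{BDD} are those of the path algebra.

\smallskip\noindent{\bf Self-dual.} For $P$ addable to $\la$, with sums taken over the cups $Q$ of $\la$,
\begin{equation}\label{selfdual}
\bD^\la_{\la+P}\bD^{\la+P}_\la=(-1)^{b(P)-1}\Big(2\sum_{P\prec Q}\bL_\la(Q)+\sum_{Q\text{ adjacent to }P}\bL_\la(Q)\Big).
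\end{equation}

\noindent{\bf Commuting.} For commuting cups $P,Q$ of $\mu$,
\begin{equation}\label{commuting}
\bD^{\mu-P-Q}_{\mu-P}\bD^{\mu-P}_\mu=\bD^{\mu-P-Q}_{\mu-Q}\bD^{\mu-Q}_\mu,\qquad
\bD^{\mu-P}_\mu\bD^\mu_{\mu-Q}=\bD^{\mu-P}_{\mu-P-Q}\bD^{\mu-P-Q}_{\mu-Q}.
\end{equation}

\noindent{\bf Non-commuting.} Let $P\prec R$ be cups of $\mu$ that do not commute, so that $R=(i,l)$ is the parent of $P=(j,k)$. For $Q=(i,j)$ and for $Q=(k,l)$,
\begin{equation}\label{noncommuting}
\bD^{\mu-R}_\mu\bD^\mu_{\mu-P}=\bD^{\mu-R}_{\mu-P-Q}\bD^{\mu-P-Q}_{\mu-P}.
\end{equation}

\noindent{\bf Adjacent.} For a cup $P$ of $\mu$ and a cup $Q$ of $\mu-P$ adjacent to it,
\begin{equation}\label{adjacent}
\bD^{\mu-P-Q}_{\mu-P}\bD^{\mu-P}_\mu=
\begin{cases}
(-1)^{b(R)-b(Q)}\,\bD^{\mu-P-Q}_{\mu-R}\bD^{\mu-R}_\mu&\text{if $P$ has a parent $R$ in $\mu$},\\
0&\text{otherwise}.
\end{cases}
\end{equation}

\noindent{\bf Cubic.} Let $P$ be addable to $\la$ of height $1$, ending as far to the right as is possible for such a path. Then
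\begin{equation}\label{cubic}
\bD^{\la+P}_\la\bD^\la_{\la+P}\bD^{\la+P}_\la=(-1)^{b(P)+1}\,2\,\bL_{\la+P}\bD^{\la+P}_\la.
\end{equation}

\noindent{\bf Loops.} If $m=n$, then
\begin{equation}\label{loop}
\bL_\la^2=0,\qquad \bD^\la_\mu\bL_\mu=\bL_\la\bD^\la_\mu.
\end{equation}
\end{defn}

The convention $\bL_\la=0$ combines the separate formulas given in \cite{BDD} for $m=n$ and $m<n$. The parent $R$ in \eqref{adjacent} is written $\langle P\cup Q\rangle_\mu$ there. In \eqref{cubic} we have corrected a misprint in the indices of the third factor; this is the form in which the relation is used in \cite[Section 7]{BDD}.

\subsection{Removing the signs}
Let $m=n$ and put $\eps_k=(-1)^{\lfloor k/2\rfloor}$. For a saddle $\la\sim\mu$, exactly one vertex $k$ is labelled $\down$ in $\la$ and $\up$ in $\mu$. Define
\[
[\la,\mu]=\eps_k\bD^\la_\mu,\qquad [\la_0,\la_1,\dots,\la_r]=[\la_0,\la_1]\cdots[\la_{r-1},\la_r].
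\]
For a cup $A$ of $\la$, define
\[
x^\la_A=(-1)^{\hgt(A)}\sum_{A\preceq Q}\bL_\la(Q),
\]
where $Q$ runs over $A$ and the cups enclosing it. Let $x_i=\sum_\la x^\la_A$, where $A$ is the cup of $\la$ at the vertex $i$. By construction, $x_{2n}=\sum_\la\bL_\la$ and
\begin{equation}\label{cupdots}
x_i\one_\la=\one_\la x_i=x_j\one_\la\qquad\text{whenever $\{i,j\}$ is a cup of $\la$}.
\end{equation}

\begin{prop}\label{prop:signfree}
The relations of $\cA_{n,n}$ are equivalent to the following.
\begin{enumerate}
\item[(R1)] $[\la,\kappa,\nu]=[\la,\kappa',\nu]$ for any two such walks with $\la\neq\nu$.
\item[(R2)] $[\la,\mu,\la]=x^\la_A+x^\la_B$, where $A$ and $B$ are the cups of $\la$ changed by $\la\sim\mu$.
\item[(R3)] $[\la,\mu,\la,\mu]=2x_{2n}[\la,\mu]$ if $\la\sim\mu$ changes the cup at $2n$.
\item[(R4)] $x_{2n}$ is central and $x_{2n}^2=0$.
\end{enumerate}
Moreover, {\rm(R2)} already holds in $\Bbbk Q_{n,n}$ if $B$ is the parent of $A$, or if $A$ has height zero and $B$ ends at $2n$.
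\end{prop}

\begin{proof}
Relation \eqref{loop} is (R4). A cup $P=(j,k)$ has $\hgt(P)\equiv j-1\pmod 2$, so
\[
\eps_j\eps_k=(-1)^{(j+k-1)/2}=(-1)^{b(P)+\hgt(P)}.
\]
Hence, if $\la$ and $\mu$ differ by $P$, then
\begin{equation}\label{backtrack}
\bD^\la_\mu\bD^\mu_\la=(-1)^{b(P)+\hgt(P)}[\la,\mu,\la].
\end{equation}
If $B$ is the parent of $A$, this gives $x^\la_A+x^\la_B=(-1)^{\hgt(A)}\bL_\la(A)=[\la,\la-A,\la]$. If $A\neq B$ have height zero and $B$ ends at $2n$, it gives $x^\la_A+x^\la_B=\bL_\la(A)+\bL_\la=[\la,\la+\rt(A),\la]$. This proves the last assertion.

It remains to compare (R2) with \eqref{selfdual} when $\mu=\la+P$. Here $A$ and $B$ are the two cups adjacent to $P$. They are siblings of height $\hgt(P)-1$, and the cups enclosing them are those with $P\prec Q$. So the bracket in \eqref{selfdual} equals $(-1)^{\hgt(P)-1}(x^\la_A+x^\la_B)$, and \eqref{backtrack} turns \eqref{selfdual} into (R2).

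The paths $P$ in \eqref{cubic} are those whose addition changes the cup at $2n$. As $\hgt(P)=1$, equations \eqref{backtrack} and (R4) turn \eqref{cubic} and its dual into (R3).

By Lemma~\ref{lem:squares}, relations \eqref{commuting}--\eqref{adjacent} and their duals equate, up to sign, precisely the pairs of walks in (R1). Cycles of the form (a) give \eqref{commuting}, and the two diagonals of a cycle of the form (b) give \eqref{noncommuting} and \eqref{adjacent}. We must check that the signs disappear. Reversing a walk multiplies its sign by the product of the $\eps_k$ over the vertices at which its endpoints differ, so the duals need no separate check.

In \eqref{commuting} and \eqref{noncommuting} the endpoints differ at four vertices. Both walks therefore turn the same two $\down$'s into $\up$'s, and they have the same sign. In \eqref{adjacent}, write $R=(i,l)$ and $P=(j,k)$. The labels at $i,j,k,l$ along the two walks, and the resulting signs, are
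\[
\begin{array}{c|lc|lc}
Q&\text{through }\mu-P&&\text{through }\mu-R&\\ \hline
(i,j)&\up\down\down\up\to\down\up\down\up\to\down\down\up\up&\eps_j\eps_k&\up\down\down\up\to\up\down\up\down\to\down\down\up\up&\eps_k\eps_l\\
(k,l)&\down\up\up\down\to\down\up\down\up\to\down\down\up\up&\eps_l\eps_k&\down\up\up\down\to\up\down\up\down\to\down\down\up\up&\eps_i\eps_l
\end{array}
\]
The ratios are $\eps_j\eps_l=(-1)^{(l-j)/2}$ and $\eps_i\eps_k=(-1)^{(k-i)/2}$. In each row this is $(-1)^{b(R)-b(Q)}$, which cancels the sign in \eqref{adjacent}.
\end{proof}

\section{The isomorphism theorem}\label{sec:iso}

\subsection{The dots are central}
Reversing walks and fixing loops preserves (R1)--(R4). It therefore defines an anti-involution of $\cA_{n,n}$, which fixes each $x_i$. For any $4$-cycle $\la,\mu,\nu,\kappa$, two applications of (R1) give
\begin{equation}\label{slide}
[\la,\kappa,\la]\,[\la,\mu]=[\la,\kappa,\nu,\mu]=[\la,\mu]\,[\mu,\nu,\mu].
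\end{equation}

\begin{prop}\label{prop:central}
Each $x_i$ is central in $\cA_{n,n}$, and $x_i^2=0$.
\end{prop}

\begin{proof}
We prove centrality by descending induction on $i$, starting from (R4). Let $i<2n$ and assume that $x_j$ is central for all $j>i$. Since $x_i$ commutes with $\one_\la$ and with $\bL_\la=x_{2n}\one_\la$, it suffices to show that it commutes with each $s=[\la,\mu]$.

If $(i,i+1)$ is a cup of both $\la$ and $\mu$, then $x_is=x_{i+1}s=sx_{i+1}=sx_i$ by \eqref{cupdots}. If it is a cup of neither, apply \eqref{slide} to the cycle $\la,\mu,e_i\mu,e_i\la$ of Lemma~\ref{lem:e}. By (R2) we get $(x_i+x_{i+1})s=s(x_i+x_{i+1})$, and so $x_is=sx_i$.

In the remaining case, the anti-involution lets us assume that $\la=e_i\mu$. Say $\mu$ has cups $\{i,u\}$ and $\{i+1,v\}$, so that $\la$ has cups $\{i,i+1\}$ and $\{u,v\}$. Applying (R2) in two ways,
\[
s(x_i+x_{i+1})=[\la,\mu,\la,\mu]=(x_{i+1}+x_v)s.
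\]
Thus $sx_i=x_vs$. Since $x_is=x_{i+1}s$, we need only show that
\begin{equation}\label{goal}
x_vs=x_{i+1}s.
\end{equation}
If $i+1=2n$, this is (R3). If $v=i+2$, then $x_vs=sx_v=sx_{i+1}=x_{i+1}s$. Otherwise $\mu$ has a third cup $\{i+2,w\}$; note that $u\neq i+2$, because cups join vertices of opposite parity. Put $\nu=e_{i+1}\mu$. On these six vertices,
\[
\nu\text{ has cups }\{i,u\},\{i+1,i+2\},\{v,w\},\qquad
e_i\nu\text{ has cups }\{i,i+1\},\{u,i+2\},\{v,w\}.
\]
By Lemma~\ref{lem:e}, $\la,\mu,\nu,e_i\nu$ is a $4$-cycle. The saddle $\la\sim e_i\nu$ changes the cups $\{u,v\}$ and $\{i+2,w\}$ of $\la$. So \eqref{slide} reads $(x_v+x_{i+2})s=s(x_{i+1}+x_{i+2})$, and \eqref{goal} follows.

Finally, $x_i^2\one_\la=x_{i+1}^2\one_\la$ for every $\la$. This is clear if $(i,i+1)$ is a cup of $\la$. If it is not, then (R2), centrality and \eqref{cupdots} give
\[
(x_i^2-x_{i+1}^2)\one_\la=(x_i-x_{i+1})[\la,e_i\la,\la]=[\la,e_i\la](x_i-x_{i+1})[e_i\la,\la]=0.
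\]
Hence $x_i^2=x_{2n}^2=0$.
\end{proof}

\subsection{The square case}

\begin{thm}\label{thm:square}
There is a graded isomorphism $\varphi\colon\cA_{n,n}\to H^n_n$ with $\varphi(\one_\la)=\one_\la$, $\varphi([\la,\mu])=S_{\la\mu}$ and $\varphi(x_i)=X_i$.
\end{thm}

\begin{proof}
Define $\varphi$ on $\Bbbk Q_{n,n}$ by the first two formulas and $\varphi(\bL_\la)=X_{2n}\one_\la$. The instances of (R2) that hold in the path algebra determine every $x^\la_A$ recursively from $\bL_\la$. By (H3) the dots satisfy the same recursion, so $\varphi(x_i)=X_i$. Now (R2) holds in $H^n_n$ by (H3), and (R4) holds by (H1). Both sides of (R1) map to $S_{\la\nu}$, by Lemma~\ref{lem:squares} and (H2). Relation (R3) follows from (H3) and (H1), since the two changed cups lie on the circle of $\underline\la\overline\mu$ through $2n$. So $\varphi$ is defined on $\cA_{n,n}$, and it preserves degrees.

Fix $\la$ and $\mu$. In $\cA_{n,n}$ a flip does not change the value of a walk, and a cancellation extracts a central factor $x_i+x_j$. Each loop also contributes a central factor $x_{2n}$. So Proposition~\ref{prop:walks} shows that
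\[
\one_\la\cA_{n,n}\one_\mu=\Bbbk[x_1,\dots,x_{2n}]\cdot[w_{\la\mu}].
\]
By \eqref{cupdots} and centrality, $x_i[w_{\la\mu}]=x_j[w_{\la\mu}]$ whenever $\{i,j\}$ is a cup of $\la$ or of $\mu$. The same then holds whenever $i$ and $j$ lie on one circle of $\underline\la\overline\mu$. Since $x_i^2=0$, the space $\one_\la\cA_{n,n}\one_\mu$ is spanned by
\begin{equation}\label{spanning}
\prod_{i\in U}x_i\cdot[w_{\la\mu}]\qquad(U\subseteq T),
\end{equation}
where $T$ contains one vertex from each circle.

Along $w_{\la\mu}$, the number $c(\la,\cdot)$ falls from $n$ to $c(\la,\mu)$ in $n-c(\la,\mu)$ steps. Every step is therefore a merge, and $\varphi([w_{\la\mu}])=S_{\la\mu}$ by (H2). So $\varphi$ maps the spanning set \eqref{spanning} bijectively onto the basis in (H1), and it is an isomorphism.
\end{proof}

\subsection{The rectangular case}

\begin{thm}\label{thm:rect}
For $m<n$, the map $\varphi$ induces a graded isomorphism $\cA_{m,n}\cong H^m_n$.
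\end{thm}

\begin{proof}
Regard $\sR_{m,n}$ as a subset of $\sR_{n,n}$, as in Section~\ref{sec:rect}. Let $J\subset\cA_{n,n}$ be the ideal generated by the loops and the idempotents $\one_\kappa$ with $\kappa\notin\sR_{m,n}$. By \eqref{quotient}, it is enough to show that $\cA_{n,n}/J=\cA_{m,n}$ and $\varphi(J)=I$.

Closing the rays of $\la\in\sR_{m,n}$ does not change its old cups, its addable paths or their heights. Removing a cup of positive height leaves $\sR_{m,n}$ exactly when that cup is a closed ray. So killing the generators of $J$ turns $\Bbbk Q_{n,n}$ into $\Bbbk Q_{m,n}$. It sends $\bL_\la(Q)$ to zero if $Q$ is a closed ray, and to the element of the same name otherwise. A relation with an endpoint outside $\sR_{m,n}$ becomes trivial. In the other relations among \eqref{commuting}--\eqref{adjacent}, the only cup that can be a closed ray is $R$ in \eqref{adjacent}. This happens exactly when $P$ has no parent before the rays are closed, and then the right side becomes zero. The relations of $\cA_{n,n}$ thus become those of $\cA_{m,n}$.

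The generators $X_{2n}$ and $\one_\kappa$ of $\varphi(J)$ lie in $I$, so $\varphi(J)\subseteq I$. For the converse, let $j$ and $j+1$ be new vertices and let $\mu\in\sR_{m,n}$. Then $e_j\mu\notin\sR_{m,n}$, so
\[
(X_j+X_{j+1})\one_\mu=S_{\mu,e_j\mu}S_{e_j\mu,\mu}\in\varphi(J).
\]
Descending from $X_{2n}$, we find that $X_j\in\varphi(J)$ for every new vertex $j$.

Take a diagram in $I$ of shape $\underline\la\overline\mu$; we may assume that $\la,\mu\in\sR_{m,n}$. Open up the closed rays, leaving $n-m$ rays above and $n-m$ below. Suppose first that every line joins a lower ray to an upper ray. By planarity the lines do so in order, so each circle contains at most one new vertex, which is then its rightmost vertex. Some new vertex $j$ is labelled $\down$, so its circle is clockwise. The diagram is therefore a multiple of $X_j$.

Otherwise some line joins two upper rays, and an innermost such line joins consecutive rays. Then some circle contains two consecutive new vertices $j$ and $j+1$. Hence $c(\la,e_j\mu)=c(\la,\mu)+1$, and (H2) gives $S_{\la\mu}=S_{\la,e_j\mu}S_{e_j\mu,\mu}\in\varphi(J)$. By (H1), our diagram is a multiple of $S_{\la\mu}$. In both cases it lies in $\varphi(J)$.
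\end{proof}

\section{The Ext-quiver and self-extensions}\label{sec:ext}

Now let $\Bbbk$ be a field of characteristic $p\geq0$, and write $H=H^m_n$. The degree zero part of $H$ is spanned by the $\one_\la$. So $H$ is basic, its radical $N$ is the part of positive degree, and the number of arrows from $\la$ to $\mu$ in its ${\rm Ext}$-quiver is $\dim\one_\la(N/N^2)\one_\mu$.

\begin{proof}[Proof of Theorem A]
The isomorphism is given by Theorems~\ref{thm:square} and~\ref{thm:rect}. It shows that $N/N^2$ is spanned by the arrows of $Q_{m,n}$. The relations are homogeneous of degree at least $2$, so the arrows $\bD^\la_\mu$ form a basis of the degree one part. This settles the case $m<n$. For $m=n$, it remains to decide which loops survive in $N/N^2$.

By (H1), the degree two part of $\one_\la H\one_\la$ has basis $x^\la_A$, with $A$ running over the cups of $\la$. By (R2), its intersection with $N^2$ is spanned by the sums $x^\la_A+x^\la_B$ over pairs of neighbours. The graph of neighbouring cups is connected. The quotient is therefore spanned by $\bL_\la$, and it is nonzero exactly when $p=2$ or this graph is bipartite.

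The graph contains a triangle if $\la$ has three cups of height zero, or a cup with two children. In all other cases it is a path, and
\[
\la=\down^a\up^a\down^{m-a}\up^{m-a}=(m^a,(m-a)^{m-a})\qquad\text{for some }1\leq a\leq m.
\]
This gives the stated loops.

Suppose that $p\neq2$ and that $A,B,C$ are pairwise neighbours in $\la$. Let $\mu_{AB},\mu_{AC},\mu_{BC}$ be the results of the three saddles. Then (R2) gives
\begin{equation}\label{eliminate}
x^\la_A=\tfrac12\big([\la,\mu_{AB},\la]+[\la,\mu_{AC},\la]-[\la,\mu_{BC},\la]\big).
\end{equation}
By definition, $x^\la_A$ is $\pm\bL_\la$ plus a combination of walks of length two. So \eqref{eliminate} expresses $\bL_\la$ in terms of the arrows $\bD$. Substituting these expressions into \eqref{selfdual}--\eqref{loop} presents $H$ as a quotient of the path algebra of its ${\rm Ext}$-quiver.
\end{proof}

The cover $K^m_n$ is {\sf $i$-faithful}, in the sense of Rouquier \cite{Rou08}, if the functor $M\mapsto Me$ induces isomorphisms on ${\rm Ext}^j$, for $0\leq j\leq i$, between modules with standard filtrations. For one implication of Theorem B we quote, as \cite{BDD} does, the following result: over any field, $K^m_n$ is an $(n-m-1)$-faithful cover of $H^m_n$ \cite[Theorem A]{BDD2}. It was not used in the proof of Theorem A.

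\begin{proof}[Proof of Theorem B]
By Theorem A, the quiver has no loops exactly when $m\neq n$. In that case the cover is $0$-faithful, by the result just quoted.

Now let $m=n$. For a weight $\alpha$, the truncated standard module $\Delta(\alpha)e$ has a basis indexed by the regular weights $\mu$ each of whose cups joins opposite labels of $\alpha$ \cite[Section 5]{BS11}. For $\alpha=\up^n\down^n$, and also for $\alpha=\down^n\up^n$, the only such weight is $\mu=\down^n\up^n$. These two standard modules thus have the same simple truncation. In a highest weight category there cannot be nonzero maps in both directions between distinct standard modules. So the cover is not $0$-faithful, and hence not $i$-faithful for any $i\geq0$.
\end{proof}

\end{document}
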